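\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{organisation}{Organisation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}

\begin{document}

\title[Maximal estimates for orthonormal systems of waves]{On the sharp regularity for maximal estimates for orthonormal systems of waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider maximal estimates of the form
\[
\bigg\|\sup_{0<t<1}\sum_j\lambda_j|e^{it\sqrt{-\Delta}}f_j|^2\bigg\|_{L^p(B(0,1))}\lesssim\|\lambda\|_{\ell^\beta}
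\]
for orthonormal systems $(f_j)_j$ in $H^s(\R^d)$. Work of Kinoshita--Ko--Shiraki and Ko--Lee--Shiraki led to a conjecture for the optimal $s$, which the latter authors proved for $d=3$. We decide the conjecture in all other dimensions: it is true for $d=2$ and false for every $d\geq4$. For $p\leq\beta$ we also find the correct threshold, for all $\beta$ when $d=4,5$ and for $\beta\geq\frac43$ when $d\geq6$. In particular, for $2\leq d\leq5$ and $1<\beta<\infty$, we determine exactly for which $s$ the density converges almost everywhere to its initial value.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $d\geq2$, let $\B$ be the unit ball of $\R^d$, and write $Uf(x,t)=e^{it\sqrt{-\Delta}}f(x)$. The classical maximal estimate for the wave propagator is\footnote{Implicit constants may depend on $d$, on the exponents, and on an arbitrarily small $\eps>0$ when one is present.}
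\begin{equation}\label{e:single}
\Big\|\sup_{0<t<1}|Uf|^2\Big\|_{L^p(\B)}\lesssim\|f\|_{H^s}^2 .
\end{equation}
For $r\in[1,\infty]$ with conjugate exponent $r'$, set
\[
s_d(r)=\max\bigg\{\frac{d}{2r'},\ \frac12+\frac{d-1}{4r'}\bigg\}.
\]
By work of Cowling \cite{Cowling}, Walther \cite{Walther} and Rogers--Villarroya \cite{RV}, \eqref{e:single} holds for $s>s_d(p)$ and fails for $s<s_d(p)$. In particular, $Uf(x,t)\to f(x)$ almost everywhere as $t\to0$ if $f\in H^s$ with $s>\frac12$.

A system of infinitely many fermions is described by an orthonormal system $(f_j)_j$, coefficients $\lambda_j\geq0$, and the density
\[
\rho(x,t)=\sum_j\lambda_j|Uf_j(x,t)|^2 .
\]
Strichartz estimates for such densities go back to Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin \cite{FS}. For the Schr\"odinger equation, Bez--Hong--Lee--Nakamura--Sawano \cite{BHLNS} found how the optimal summability of $\lambda$ depends on the regularity of the data. The study of pointwise convergence of densities was begun by Bez--Lee--Nakamura \cite{BLN} (see also \cite{BKS}). For waves, it leads to the question of when
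\begin{equation}\label{e:main}
\Big\|\sup_{0<t<1}\rho(\cdot,t)\Big\|_{L^p(\B)}\lesssim\|\lambda\|_{\ell^\beta}
\end{equation}
holds for all orthonormal systems $(f_j)_j$ in $H^s(\R^d)$ and all nonnegative $\lambda\in\ell^\beta$. The case $\beta=1$ is equivalent to \eqref{e:single}. Kinoshita--Ko--Shiraki \cite{KKS} showed that $s\geq s_d(\beta)$ is necessary and obtained the first nontrivial positive results. This suggested the following, which we state up to the endpoint.

\begin{conjecture}[\cite{KKS,KLS}]\label{c:KKS}
Let $d\geq2$ and $p,\beta\in[1,\infty]$. Then \eqref{e:main} holds whenever $s>\max\{s_d(p),s_d(\beta)\}$.
\end{conjecture}

The strongest results we know of are due to Ko--Lee--Shiraki.

\begin{theorem}[\cite{KLS}]\label{t:KLS}
Conjecture \ref{c:KKS} is true if $d=3$, if $d=2$ and $p,\beta\leq2$, and if $d\geq4$ and $p,\beta\geq2$.
\end{theorem}

Theorem \ref{t:KLS} comes from a sharp estimate at $\beta=2$, whereas the two terms defining $s_d(\beta)$ coincide at $\beta=\frac{d+1}{d-1}$. This is why it is complete only for $d=3$. In the remaining cases with $p\leq\beta$, the sufficient conditions in \cite{KLS} are $s>1-\frac{3}{4\beta}$ for $d=2$, $\beta>2$, and $s>\frac{d-1}{2}-\frac{d-2}{2\beta}$ for $d\geq4$, $\beta<2$.

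\subsection{Maximal estimates and pointwise convergence}
Our first result settles the planar case.

\begin{theorem}\label{t:plane}
Conjecture \ref{c:KKS} is true when $d=2$.
\end{theorem}

At the critical exponents $p=\beta=3$, this lowers the required regularity from $s>\frac34$ to $s>\frac23$. In higher dimensions there is a further obstruction, which we record by setting
\[
s_d^*(\beta)=\max\bigg\{\frac{d}{2\beta'},\ \frac12+\frac{d-1}{4\beta'},\ \frac14+\frac{d-1}{2\beta'}\bigg\}.
\]
We have $s_d^*(\beta)>s_d(\beta)$ precisely when $d\geq4$ and $\frac{d-1}{d-2}<\beta<2$.

\begin{theorem}\label{t:nec}
Let $d\geq2$, $\beta\in(1,\infty]$ and $s\leq s_d^*(\beta)$. Then there are an orthonormal system $(f_j)_j$ in $H^s(\R^d)$ and a nonnegative $\lambda\in\ell^\beta$ such that
\[
\limsup_{t\to0+}\rho(x,t)=\infty\qquad\text{for every }x\in\B .
\]
Consequently, Conjecture \ref{c:KKS} is false for every $d\geq4$.
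\end{theorem}

The next theorem shows that there are no other obstructions in dimensions up to five.

\begin{theorem}\label{t:sharp}
Let $\beta\in(1,\infty)$ and $p\in[1,\beta]$. Suppose that $2\leq d\leq5$, or that $d\geq6$ and $\beta\geq\frac43$. Then the following are equivalent.
\begin{enumerate}
\item[(1)] $s>s_d^*(\beta)$.
\item[(2)] The estimate \eqref{e:main} holds.
\item[(3)] For all orthonormal systems $(f_j)_j$ in $H^s(\R^d)$ and all nonnegative $\lambda\in\ell^\beta$, we have $\lim_{t\to0+}\rho(x,t)=\rho(x,0)<\infty$ for almost every $x$.
\end{enumerate}
\end{theorem}

For example, if $d=4$ and $\beta=\frac53$, the conjectured threshold is $\frac45$, the sufficient condition in \cite{KLS} is $s>\frac9{10}$, and the true threshold is $\frac{17}{20}$. We do not determine the threshold for $d\geq6$ and $1<\beta<\frac43$.

\subsection{Frequency localised estimates}
By duality, the positive results reduce to bounds in the Schatten spaces $\C^k$. It is convenient to state these in null coordinates.

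\begin{notation}
We write $z=(z_0,\ul z,z_d)\in\R\times\R^{d-1}\times\R$, $\langle z\rangle=1+|z|$, and
\[
\Phi(\sigma,\omega)=\sigma(1,\omega,|\omega|^2),\qquad \E_If(z)=\int_I\int_1^2e^{iz\cdot\Phi(\sigma,\omega)}f(\sigma,\omega)\dd\sigma\dd\omega
\]
for cubes $I\subset\R^{d-1}$. If $\nu$ is a finite measure or an integrable function on $\R^{d+1}$, then $T_{I,J}(\nu)=\E_I^*\nu\E_J$ is the operator with kernel
\[
\widehat\nu\big(\Phi(\sigma,\omega)-\Phi(\tilde\sigma,\tilde\omega)\big),\qquad \sigma,\tilde\sigma\in[1,2),\quad\omega\in I,\quad\tilde\omega\in J .
\]
We put $T_I=T_{I,I}$, and omit the subscript of $T_I$ and $\E_I$ when $I=[0,1)^{d-1}$. Finally, $\|\nu\|$ is the total mass of $|\nu|$ and
\[
[\nu]=\sup_{z\in\R^{d+1},\,r>0}r^{-d}|\nu|(B(z,r)).
\]
\end{notation}

\begin{theorem}\label{t:local}
Let $R\geq2$, and let $\nu$ be a positive measure on $B(0,R)\subset\R^{d+1}$ with $[\nu]\leq1$.
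\begin{enumerate}
\item[(1)] If $d=2$, then $\|T(\nu)\|_{\C^{3/2}}^{3/2}\lesssim R^\eps\|\nu\|$.
\item[(2)] If $d\geq3$ and $2\leq k\leq\min\{4,d-1\}$, then $\|T(\nu)\|_{\C^k}^k\lesssim R^{\frac k2-1+\eps}\|\nu\|$.
\end{enumerate}
\end{theorem}

Our strategy is taken from the proof of the frequency localised estimates in \cite{BHLNS}. One cuts the dual operator into dyadic pieces, estimates each piece in those Schatten spaces where the norm is accessible, and interpolates before the scales are added up. The pieces in \cite{BHLNS} are indexed by a separation in time. Ours are indexed by the angular and radial separation of two frequencies, and the splitting in time is used inside the $\C^4$ estimate. Different Schatten norms of $T(\nu)$ are dominated by different pieces, so this gains over interpolating bounds for the whole operator, as was done in \cite{KLS}.

Two further ingredients are needed. For $d=2$ we use an $\ell^3$ decoupling inequality relative to two-dimensional measures. For $d\geq4$ we prove a $\C^4$ estimate for transversal waves (Proposition \ref{p:C4}), which rests on a bound for the energy flux through a light cone. The case $k=2$ of Theorem \ref{t:local} is essentially the main estimate of \cite{KLS}.

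\begin{organisation}
Section \ref{s:pre} sets up the decomposition. The two parts of Theorem \ref{t:local} are proved in Sections \ref{s:plane} and \ref{s:higher}. Section \ref{s:max} contains the proofs of Theorems \ref{t:plane}--\ref{t:sharp}, and Section \ref{s:further} describes the cases that remain open.
\end{organisation}

\section{Preliminaries}\label{s:pre}

\subsection{Schatten spaces}
The $\C^k$ norm of an operator is the $\ell^k$ norm of its singular values. We freely use the ideal property, H\"older's inequality and complex interpolation for these spaces; see \cite{Simon}. Since $T_{I,J}(\nu)$ is an integral of operators of rank one,
\begin{equation}\label{e:trace}
\|T_{I,J}(\nu)\|_{\C^1}\leq|I|^{1/2}|J|^{1/2}\|\nu\| .
\end{equation}
Plancherel's theorem gives
\begin{equation}\label{e:energy}
\int_{\R^d}|\E_If(z)|^2\dd z_0\dd\ul z\lesssim\|f\|_2^2\qquad\text{for each }z_d\in\R .
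\end{equation}
For a positive measure $\mu$ we also have
\begin{equation}\label{e:lower}
\iint\langle z-\tilde z\rangle^{-d-2}\dd\mu(z)\dd\mu(\tilde z)\lesssim\iint|\E1(z-\tilde z)|^2\dd\mu(z)\dd\mu(\tilde z)=\|T(\mu)\|_{\C^2}^2 .
\end{equation}
To see this, tile $\R^{d+1}$ by cubes $q$ of a small fixed size. The first integral is $\lesssim\sum_q\mu(q)^2$ by Young's inequality, and $|\E1|\geq\frac12$ on $q-q$.

\begin{lemma}\label{l:block}
Let $(X_i,Y_i)_i$ be finitely many pairs of measurable sets. Suppose the indices can be divided into $O(1)$ classes, in each of which the $X_i$ are disjoint and the $Y_i$ are disjoint. Then, for $k\in[1,\infty]$,
\[
\Big\|\sum_i1_{X_i}S_i1_{Y_i}\Big\|_{\C^k}\lesssim\big\|(\|S_i\|_{\C^k})_i\big\|_{\ell^k},\qquad\Big\|\sum_i1_{X_i}S1_{Y_i}\Big\|_{\C^k}\lesssim\|S\|_{\C^k}.
\]
\end{lemma}

\begin{proof}
We may assume there is only one class. The first operator is then a direct sum. The second is the average of $(\sum_i\epsilon_i1_{X_i})S(\sum_i\epsilon_i1_{Y_i})$ over all signs $\epsilon_i=\pm1$.
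\end{proof}

\subsection{Rescaling}
For a cube $I=\omega_I+\alpha[0,1)^{d-1}$ contained in $[-1,2]^{d-1}$, let
\[
A_I\zeta=\big(\zeta_0,\ \zeta_0\omega_I+\alpha\ul\zeta,\ \zeta_0|\omega_I|^2+2\alpha\,\omega_I\cdot\ul\zeta+\alpha^2\zeta_d\big).
\]
Then $A_I\Phi(\sigma,\omega)=\Phi(\sigma,\omega_I+\alpha\omega)$, $\det A_I=\alpha^{d+1}$, and
\begin{equation}\label{e:AT}
A_I^Tz=\big(z\cdot\Phi(1,\omega_I),\ \alpha(\ul z+2z_d\omega_I),\ \alpha^2z_d\big).
\end{equation}
Let $\nu^I$ be the push-forward of $\nu$ under $A_I^T$. A change of variables shows that
\begin{equation}\label{e:scale}
\|T_{\omega_I+\alpha J,\,\omega_I+\alpha\tilde J}(\nu)\|_{\C^k}=\alpha^{d-1}\|T_{J,\tilde J}(\nu^I)\|_{\C^k}.
\end{equation}
Up to a bounded shear, the preimage under $A_I^T$ of a ball of radius $r$ lies in a box of dimensions $r\times\frac r\alpha\times\dots\times\frac r\alpha\times\frac r{\alpha^2}$. It is therefore covered by $O(\alpha^{-1})$ balls of radius $\frac r\alpha$, and so
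\begin{equation}\label{e:scalenu}
[\nu^I]\lesssim\alpha^{-d-1}[\nu].
\end{equation}

\subsection{A dyadic decomposition}\label{ss:dec}
Let $R\geq2$ and let $\nu$ be a positive measure with
\begin{equation}\label{e:nu}
[\nu]\leq1,\qquad\|\nu\|\leq R^d .
\end{equation}
This holds in the setting of Theorem \ref{t:local}. Below, $\delta$ and $h$ are dyadic numbers.

We use a Whitney decomposition, as in \cite{TVV}, in each of $\omega$ and $\sigma$. Let $\D_\delta$ be the set of dyadic cubes of side $\delta$ in $[0,1)^{d-1}$, and call two cubes adjacent if their closures meet. Let $\chi_\delta(\omega,\tilde\omega)$ be $1$ if $\omega$ and $\tilde\omega$ lie in adjacent cubes of $\D_\delta$, and $0$ otherwise. Then
\[
\chi_{2\delta}-\chi_\delta=\sum_{\tau\sim\tilde\tau}1_\tau\otimes1_{\tilde\tau},
\]
where $\tau\sim\tilde\tau$ means that $\tau,\tilde\tau\in\D_\delta$ are not adjacent but their parents are. Define $\kappa_h(\sigma,\tilde\sigma)$ in the same way from the dyadic intervals of length $h$ in $[1,2)$. Put $\kappa_{\delta,\delta}=\kappa_{2\delta}$, and $\kappa_{\delta,h}=\kappa_{2h}-\kappa_h$ for $h>\delta$. By Lemma \ref{l:block}, multiplying a kernel by any of these functions is a uniformly bounded operation on every $\C^k$.

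Choose a dyadic $\delta_0\in(\frac12R^{-d},R^{-d}]$. Let $T^0$ and $T^{\delta,h}$ be obtained from $T$ by multiplying its kernel by $\chi_{\delta_0}$ and by $(\chi_{2\delta}-\chi_\delta)\kappa_{\delta,h}$, respectively. Since $\chi_{1/2}=\kappa_{1/2}=1$,
\begin{equation}\label{e:dec}
T(\nu)=T^0(\nu)+\sum_{\delta_0\leq\delta\leq h\leq\frac14}T^{\delta,h}(\nu),
\end{equation}
and the sum has $O((\log R)^2)$ terms. We have $\|T^0(\nu)\|_{\C^1}\lesssim\|\nu\|$ by \eqref{e:trace}, and $\|T^0(\nu)\|_{\C^\infty}\lesssim\delta_0^{d-1}\|\nu\|\lesssim1$ by Schur's test. Hence
\begin{equation}\label{e:T0}
\|T^0(\nu)\|_{\C^k}^k\lesssim\|\nu\|\qquad(1\leq k<\infty).
\end{equation}

Now fix $\delta$ and $h$, and set
\[
\alpha=\delta/h\in[4\delta,1].
\]
On the support of the kernel of $T^{\delta,h}$ we have $\delta\leq|\omega-\tilde\omega|_\infty\leq4\delta$ and $|\sigma-\tilde\sigma|\leq4h$. If $\alpha<1$, we also have $|\sigma-\tilde\sigma|\geq h$. For $I\in\D_\alpha$, let $T_I^{\delta,h}$ be the part of $T^{\delta,h}$ in which $\omega\in I$. In this part $\tilde\omega$ lies in the concentric triple $3I$, and $\zeta=\Phi(\sigma,\omega)-\Phi(\tilde\sigma,\tilde\omega)$ satisfies
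\[
|A_I^{-1}\zeta|=\big|\Phi(\sigma,\tfrac{\omega-\omega_I}\alpha)-\Phi(\tilde\sigma,\tfrac{\tilde\omega-\omega_I}\alpha)\big|\leq C_0h,\qquad(A_I^{-1}\zeta)_0=\sigma-\tilde\sigma .
\]

For the case $\alpha<1$, fix $\psi$ with $\widehat\psi\in C_c^\infty(\{\zeta_0\neq0\})$ and $\widehat\psi=1$ on $\{|\zeta|\leq C_0,\ |\zeta_0|\geq1\}$. For $\alpha=1$, take instead $\widehat\psi\in C_c^\infty$ equal to $1$ on $\{|\zeta|\leq C_0\}$. Define
\[
\widehat{\psi_{I,h}}(\zeta)=\widehat\psi(h^{-1}A_I^{-1}\zeta),\qquad F_I=\nu*\psi_{I,h}.
\]
By construction,
\begin{equation}\label{e:FI}
T^{\delta,h}(\nu)=\sum_{I\in\D_\alpha}T_I^{\delta,h}(F_I).
\end{equation}

\begin{lemma}\label{l:F}
We have
\[
[F_I]\lesssim1,\qquad\|F_I\|_1\lesssim\|\nu\|,\qquad\|F_I\|_\infty\lesssim h,\qquad\sum_{I\in\D_\alpha}\|F_I\|_2^2\lesssim h\|\nu\| .
\]
\end{lemma}

\begin{proof}
The first two bounds hold because $\|\psi_{I,h}\|_1=\|\psi\|_1$. The functions $\widehat{\psi_{I,h}}$ are supported in a ball $B(0,Ch)$. Their supports have bounded overlap, since for $\alpha<1$ they lie in $\{|\ul\zeta/\zeta_0-\omega_I|\lesssim\alpha\}$. Let $\varphi_h=h^{d+1}\varphi(h\,\cdot)$, where $\varphi$ is a Schwartz function with $\widehat\varphi=1$ on $B(0,C)$. Then $F_I=\nu*\varphi_h*\psi_{I,h}$, while $\|\nu*\varphi_h\|_\infty\lesssim h$ and $\|\nu*\varphi_h\|_1\lesssim\|\nu\|$. This gives the third bound, and Plancherel's theorem gives the fourth.
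\end{proof}

\begin{lemma}\label{l:basic}
For $H\in L^1\cap L^2$ and $I\in\D_\alpha$,
\begin{equation}\label{e:C1C2}
\|T_I^{\delta,h}(H)\|_{\C^1}\lesssim\alpha^{d-1}\|H\|_1,\qquad\|T_I^{\delta,h}(H)\|_{\C^2}^2\lesssim\alpha^{d-3}h^{-1}\|H\|_2^2 .
\end{equation}
If $\nu$ is supported in $B(0,R)$, then also
\begin{equation}\label{e:Cinfty}
\|T^{\delta,h}(\nu)\|_{\C^\infty}\lesssim1+Rh,\qquad\|T(\nu)\|_{\C^\infty}\lesssim R .
\end{equation}
\end{lemma}

\begin{proof}
The $\C^1$ bound follows from \eqref{e:trace} with $J=3I$.

For the $\C^2$ bound we integrate $|\widehat H(\zeta)|^2$ over the support of the kernel. By symmetry we may assume $|\omega_1-\tilde\omega_1|\geq\delta$. Freeze $\tilde\sigma,\tilde\omega_2,\dots,\tilde\omega_{d-1}$, which range over a set of measure $O(\alpha^{d-2})$. The Jacobian of $(\sigma,\omega,\tilde\omega_1)\mapsto\zeta$ has modulus $2\sigma^{d-1}\tilde\sigma|\omega_1-\tilde\omega_1|\geq\delta$. Off the null set $\sigma=\tilde\sigma$, this map is at most two-to-one. Indeed, $\sigma=\tilde\sigma+\zeta_0$ and $\sigma\omega=\ul\zeta+\tilde\sigma\tilde\omega$, and the equation for $\zeta_d$ is then quadratic in $\tilde\omega_1$ with leading coefficient $-\tilde\sigma\zeta_0/\sigma$. The integral is therefore $\lesssim\alpha^{d-2}\delta^{-1}\|H\|_2^2$, as claimed.

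Finally, \eqref{e:energy} implies $\|T(H)\|_{\C^\infty}\lesssim\int\sup_{z_0,\ul z}|H(z)|\dd z_d$. We have $T^{\delta,h}(\nu)=T^{\delta,h}(\nu*\varphi_h)$ and, if $C$ is large enough, $T(\nu)=T(\nu*\varphi_1)$. Since
\[
|\nu*\varphi_h(z)|\lesssim h\big(1+h\operatorname{dist}(z,B(0,R))\big)^{-2},
\]
we obtain \eqref{e:Cinfty}.
\end{proof}

\section{Two dimensions: Proof of Theorem \ref{t:local}(1)}\label{s:plane}

Let $d=2$. The semi-classical counterpart of Theorem \ref{t:local}(1) is an $L^{3/2}$ bound for projections of two-dimensional measures along light rays. Such a bound was proved by Green--Harris--Ou \cite{GHO}. The next lemma is a Fourier analytic form of it, and we claim no novelty for the lemma. Its proof uses the method of Bourgain--Guth \cite{BG} together with the following two theorems; see \cite{LV} for an earlier argument of this kind for the cone.

\emph{Trilinear restriction} (Bennett--Carbery--Tao \cite{BCT}). Let $S_1,S_2,S_3\subset\R^3$ be compact smooth surfaces such that any three normals, one from each surface, are linearly independent. If $\widehat{G_i}$ is supported within $O(L^{-1})$ of $S_i$, then for every cube $Q$ of side $L\geq1$,
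\begin{equation}\label{e:BCT}
\int_Q|G_1G_2G_3|\lesssim L^{-\frac32+\eps}\prod_{i=1}^3\|G_i\|_2 .
\end{equation}

\emph{Decoupling for the cone} (Bourgain--Demeter \cite{BD}). Suppose that, for each $I\in\D_\alpha$, $\widehat{G_I}$ is supported in
\begin{equation}\label{e:plank}
\{\zeta:\zeta_0\sim1,\ |\zeta_1/\zeta_0-\omega_I|\lesssim\alpha,\ |\zeta_2-\zeta_1^2/\zeta_0|\lesssim\alpha^2\}.
\end{equation}
Then
\begin{equation}\label{e:BD}
\Big\|\sum_IG_I\Big\|_6\lesssim\alpha^{-\eps}\Big(\sum_I\|G_I\|_6^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{l:dec}
Let $\widehat\psi\in C_c^\infty(\{\zeta_0\neq0\})$ and $\psi_I=\psi_{I,1}$. For all dyadic $\alpha\leq1$ and all positive measures $\mu$ on $\R^3$,
\begin{equation}\label{e:l3}
\Big\|\sum_{I\in\D_\alpha}g_I*\psi_I\Big\|_{L^3(\mu)}^3\lesssim_\psi\alpha^{-\eps}[\mu]\sum_{I\in\D_\alpha}\|g_I\|_3^3 .
\end{equation}
\end{lemma}

\begin{proof}
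After splitting $\psi$ in two and conjugating, we may assume $\zeta_0>0$ on the support of $\widehat\psi$. Then $\widehat{\psi_I}$ is supported in \eqref{e:plank}. Normalise $[\mu]=1$ and write $\|g\|_r^r=\sum_I\|g_I\|_r^r$. Let $D(\alpha)$ be the smallest constant such that the left-hand side of \eqref{e:l3} is always at most $D(\alpha)\|g\|_3^3$. Since $\mu*\langle\cdot\rangle^{-10}\lesssim1$, we have
\begin{equation}\label{e:loc}
\big\||H|*\langle\cdot\rangle^{-10}\big\|_{L^r(\mu)}\lesssim\|H\|_r\qquad(1\leq r<\infty).
\end{equation}
In particular $D(\alpha)<\infty$.

Let $K$ be a large dyadic number and suppose $\alpha\ll K^{-1}$. For $J\in\D_{1/K}$ put $G_J=\sum_{I\subset J}g_I*\psi_I$, and let $G=\sum_JG_J$. At a given point, consider those $J$ with $|G_J|\geq|G|/(2K)$. Either there are at most four of them, or three of them are pairwise non-adjacent. Thus
\begin{equation}\label{e:BG}
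|G|\leq8\max_J|G_J|+2K\max_{J_1,J_2,J_3}\min_i|G_{J_i}|,
\end{equation}
where the second maximum is over pairwise non-adjacent triples.

If $I\subset J$, then $A_I=A_JA_{I'}$ for some $I'\in\D_{K\alpha}$. We change variables by $A_J^T$. The factor $K^3$ from \eqref{e:scalenu} is cancelled by $\det A_J=K^{-3}$, so
\begin{equation}\label{e:narrow}
\sum_J\|G_J\|_{L^3(\mu)}^3\leq C_1D(K\alpha)\|g\|_3^3,
\end{equation}
with $C_1$ independent of $K$.

Next, fix a triple, let $L=\alpha^{-2}$, and let $Q$ be a cube of side $L$. Constants may now depend on $K$. The normal to the cone at $\Phi(\sigma,\omega)$ is $(\omega^2,-2\omega,1)$, so \eqref{e:BCT} applies to the $G_{J_i}$. Their product $\Pi$ has Fourier support in a fixed ball, whence $\int_Q|\Pi|\dd\mu\lesssim\int|\Pi(z)|\langle\operatorname{dist}(z,Q)\rangle^{-10}\dd z$. Applying \eqref{e:BCT} on translates of $Q$, and then Plancherel's theorem, we get
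\[
\int_Q|\Pi|\dd\mu\lesssim L^{-\frac32+\eps}\|g\|_2^3 .
\]
On the other hand, H\"older's inequality, \eqref{e:loc} and \eqref{e:BD} give
\[
\|G_{J_i}\|_{L^3(Q,\mu)}\lesssim\mu(Q)^{\frac16}\|G_{J_i}\|_6\lesssim L^{\frac13}\alpha^{-\frac13-\eps}\|g\|_6,
\]
so that $\int_Q|\Pi|\dd\mu\lesssim L^{\frac32+2\eps}\|g\|_6^3$. Both are bounds for a trilinear operator acting on the three families $(g_I)_{I\subset J_i}$. Interpolating halfway between them yields
\begin{equation}\label{e:broad}
\int_Q|\Pi|\dd\mu\lesssim L^{2\eps}\|g\|_3^3 .
\end{equation}

We now sum over a tiling by cubes $Q$. Let $Q^*$ be the $L^{1+\eps}$-neighbourhood of $Q$. Since $|A_I^Tz|\gtrsim|z|/L$, replacing each $g_I$ by $g_I1_{Q^*}$ changes $G_{J_i}$ on $Q$ by $O(L^{-10}\sum_I|g_I|*\langle\cdot\rangle^{-10})$. We apply \eqref{e:broad} to the truncated functions and \eqref{e:loc} to the error. The sets $Q^*$ overlap $O(L^{3\eps})$ times, so
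\[
\int\min_i|G_{J_i}|^3\dd\mu\lesssim L^{5\eps}\|g\|_3^3 .
\]
Together with \eqref{e:BG} and \eqref{e:narrow}, this shows that $D(\alpha)\leq C_2D(K\alpha)+C_{K,\eps}\alpha^{-10\eps}$, with $C_2$ independent of $K$. Choosing $K^{10\eps}\geq2C_2$ and iterating gives $D(\alpha)\lesssim\alpha^{-10\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}(1)]
Fix $\delta$ and $h$. We first claim that
\begin{equation}\label{e:32}
\sum_{I\in\D_\alpha}\|F_I\|_{3/2}^{3/2}\lesssim\alpha^{-\eps}h^{\frac12}\|\nu\| .
\end{equation}
For $\alpha=1$ this follows from Lemma \ref{l:F}. For $\alpha<1$, Lemma \ref{l:dec} (applied to $\psi(-\,\cdot)$) and duality give
\[
\sum_I\|\mu*\psi_{I,1}\|_{3/2}^{3/2}\lesssim\alpha^{-\eps}[\mu]^{\frac12}\|\mu\| .
\]
Take $\mu$ to be the push-forward of $\nu$ under $z\mapsto hz$. Then $[\mu]\leq h^{-2}$ and $F_I(z)=h^3(\mu*\psi_{I,1})(hz)$, and \eqref{e:32} follows.

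Interpolating the two bounds in \eqref{e:C1C2}, we find that the powers of $\alpha$ cancel:
\[
\|T_I^{\delta,h}(H)\|_{\C^{3/2}}\lesssim\alpha^{\frac13}(\alpha h)^{-\frac13}\|H\|_{3/2}=h^{-\frac13}\|H\|_{3/2}.
\]
Hence \eqref{e:FI}, Lemma \ref{l:block} and \eqref{e:32} imply $\|T^{\delta,h}(\nu)\|_{\C^{3/2}}^{3/2}\lesssim\alpha^{-\eps}\|\nu\|$. Since $\alpha\geq R^{-d}$, we conclude using \eqref{e:dec} and \eqref{e:T0}.
\end{proof}

\section{Higher dimensions: Proof of Theorem \ref{t:local}(2)}\label{s:higher}

\subsection{The $\C^2$ estimate}
Let $d\geq3$ and assume only \eqref{e:nu}. From \eqref{e:FI}, \eqref{e:C1C2} and Lemma \ref{l:F},
\begin{equation}\label{e:piece2}
\|T^{\delta,h}(\nu)\|_{\C^2}^2\lesssim\alpha^{d-3}\|\nu\| .
\end{equation}
Summing in \eqref{e:dec} gives $\|T(\nu)\|_{\C^2}^2\lesssim R^\eps\|\nu\|$. If $I\subset[-1,2]^{d-1}$ is any cube of side $\ell$, then $c\ell^{d+1}\nu^I$ satisfies \eqref{e:nu} for a small constant $c$, by \eqref{e:scalenu}. Thus \eqref{e:scale} yields
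\begin{equation}\label{e:sector2}
\|T_I(\nu)\|_{\C^2}^2\lesssim R^\eps\ell^{d-3}\|\nu\| .
\end{equation}

\subsection{A $\C^4$ estimate for transversal waves}
The following is the main step.

\begin{proposition}\label{p:C4}
Let $\tau\sim\tilde\tau$ in $\D_\delta$ and $L\geq\delta^{-2}$. If $F$ is bounded and supported in $B(0,L)$, then
\[
\|T_{\tau,\tilde\tau}(F)\|_{\C^4}^4\lesssim\delta^{-2}L\log L\,\|T_{3\tau}(|F|^2)\|_{\C^2}^2 .
\]
\end{proposition}

The idea is that the kernel of $\E_\tau\E_\tau^*$ is concentrated near a piece of a light cone which the rays belonging to $\tilde\tau$ cross transversally. Energy estimates on such cones were used by Tao \cite{Tao} in bilinear restriction theory, and Step 1 below is a version of them.

\begin{proof}
The push-forward of a function $H$ under $A_\tau^T$ has density $\delta^{-d-1}H\circ(A_\tau^T)^{-1}$. By \eqref{e:AT} and \eqref{e:scale}, we may therefore pass to the following situation. We have $\tau=[0,1)^{d-1}$, the cube $\tilde\tau$ is one of $O(1)$ unit cubes at $\ell^\infty$-distance at least $1$ from $\tau$, and $F$ has compact support in $\{|z_d|\leq\Lambda\}$, where $\Lambda=\delta^2L\geq1$. With $w=|F|^2$, the claim becomes
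\begin{equation}\label{e:C4goal}
\|T_{\tau,\tilde\tau}(F)\|_{\C^4}^4\lesssim\Lambda\log(2\Lambda)\|T_{3\tau}(w)\|_{\C^2}^2 .
\end{equation}

Let $Q$ and $\tilde Q$ be the closed $\frac14$-neighbourhoods of $\tau$ and $\tilde\tau$ in the $\ell^\infty$ metric. Fix a smooth $b$ which equals $1$ on $[1,2]\times\tau$ and is supported in $[\frac12,3]\times Q$. Let $\E_bf(z)=\int e^{iz\cdot\Phi}bf$. Then $\E_b\E_b^*$ is convolution with $K(z)=\int e^{iz\cdot\Phi}|b|^2$. Define $\tilde b$ and $\tilde K$ in the same way from $\tilde\tau$. Finally, set
\[
m(z)=\min_{\omega\in Q}z\cdot\Phi(1,\omega),\qquad W(z)=\langle m(z)\rangle^{-2}+\langle m(-z)\rangle^{-2}.
\]

\emph{Step 1: the flux estimate.} We claim that
\begin{equation}\label{e:flux}
\sup_z\int W(z-\tilde z)|\E_{\tilde\tau}g(\tilde z)|^2\dd\tilde z\lesssim\|g\|_2^2 .
\end{equation}
Modulating or conjugating $g$ translates or reflects $|\E_{\tilde\tau}g|$. So it suffices to bound $1_Y\E_{\tilde b}$ on $L^2$, uniformly over the sets $Y=\{j\leq m\leq j+1\}$, $j\in\mathbb Z$.

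The vector $n(\tilde\omega)=(|\tilde\omega|^2,-2\tilde\omega,1)$ is normal to the cone at $\Phi(\sigma,\tilde\omega)$, and
\[
n(\tilde\omega)\cdot\Phi(1,\omega)=|\omega-\tilde\omega|^2\geq\tfrac14\qquad(\omega\in Q,\ \tilde\omega\in\tilde Q).
\]
Hence $|m(\tilde z+tn(\tilde\omega))-m(\tilde z)|\geq|t|/4$ for all real $t$. Since $m$ is Lipschitz, for $z,\tilde z\in Y$ this implies $|t|\lesssim1+|z-\tilde z-tn(\tilde\omega)|$. Consequently
\[
|z-\tilde z|\lesssim1+\operatorname{dist}(z-\tilde z,\R n(\tilde\omega))\qquad\text{for all }\tilde\omega\in\tilde Q .
\]
When $|z-\tilde z|$ is large, the gradient of the phase $(z-\tilde z)\cdot\Phi$ therefore has size $\gtrsim|z-\tilde z|$ on the support of $\tilde b$. Integration by parts gives $|\tilde K(z-\tilde z)|\lesssim\langle z-\tilde z\rangle^{-d-2}$ on $Y\times Y$. By Schur's test $1_Y\E_{\tilde b}\E_{\tilde b}^*1_Y$ is bounded, which proves \eqref{e:flux}.

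\emph{Step 2: reduction to a positive kernel.} Let $S=\E_b^*F\E_{\tilde\tau}$. By the ideal property and \eqref{e:energy},
\[
\|T_{\tau,\tilde\tau}(F)\|_{\C^4}^4\leq\|S^*S\|_{\C^2}^2\lesssim\Lambda\,\|\overline F\E_b\E_b^*F\E_{\tilde\tau}\|_{\C^2}^2 .
\]
The square of the last Hilbert--Schmidt norm equals
\[
\int w(z)\sup_{\|g\|_2=1}\bigg|\int K(z-\tilde z)F(\tilde z)\E_{\tilde\tau}g(\tilde z)\dd\tilde z\bigg|^2\dd z .
\]
The Cauchy--Schwarz inequality and \eqref{e:flux} now give
\begin{equation}\label{e:positive}
\|T_{\tau,\tilde\tau}(F)\|_{\C^4}^4\lesssim\Lambda\iint\frac{|K(z-\tilde z)|^2}{W(z-\tilde z)}w(z)w(\tilde z)\dd z\dd\tilde z .
\end{equation}

\emph{Step 3: dyadic decomposition in time.} Let $Z_0=\{|z_d|\leq1\}$, and let $Z_l=\{4^{l-1}<|z_d|\leq4^l\}$ for $l\geq1$. We claim that
\begin{equation}\label{e:kernel}
\frac{|K(z)|^2}{W(z)}\lesssim\sum_\theta|\theta|^2\langle A_\theta^Tz\rangle^{-d-2}\qquad(z\in Z_l),
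\end{equation}
where $\theta$ runs over the dyadic cubes of side $2^{-l}$ in $3\tau$.

Take $\eta\in C_c^\infty((-\frac14,\frac54)^{d-1})$ whose integer translates sum to $1$. Inserting the factors $\eta(2^l(\omega-\omega_\theta))$ in the integral defining $K$, we write $K=\sum_\theta K_\theta$. Only cubes $\theta\subset3\tau$ within $O(2^{-l})$ of $Q$ contribute. For such $\theta$, put $u=A_\theta^Tz$. Then $|u_d|\leq1$ and
\begin{equation}\label{e:phase}
z\cdot\Phi(\sigma,\omega_\theta+2^{-l}v)=\sigma(u_0+\ul u\cdot v+u_d|v|^2).
\end{equation}
Integration by parts in the variables $(\sigma,\sigma v)$ gives $|K_\theta(z)|\lesssim|\theta|\langle u\rangle^{-d-4}$.

Next, $W(z)^{-1/2}\lesssim\langle u\rangle^2$. This is clear for $l=0$. If $l\geq1$ and $z_d>0$, then $u_d>\frac14$, and \eqref{e:phase} shows that $u_0-|\ul u|^2\leq m(z)\lesssim\langle u\rangle$. If $z_d<0$, the same argument applies to $m(-z)$. It follows that
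\[
W(z)^{-\frac12}|K(z)|\lesssim\sum_\theta|\theta|\langle A_\theta^Tz\rangle^{-d-2}.
\]
For $l\geq1$, the vectors $\ul u$ belonging to different $\theta$ are $\frac12$-separated, by \eqref{e:AT}. For $l=0$ there are $O(1)$ cubes. In both cases $\sum_\theta\langle A_\theta^Tz\rangle^{-d-2}\lesssim1$, and squaring proves \eqref{e:kernel}.

By \eqref{e:kernel}, \eqref{e:lower} and \eqref{e:scale}, the part of the integral in \eqref{e:positive} with $z-\tilde z\in Z_l$ is
\[
\lesssim\sum_\theta\|T_\theta(w)\|_{\C^2}^2\leq\|T_{3\tau}(w)\|_{\C^2}^2 .
\]
Only $O(\log(2\Lambda))$ values of $l$ occur, so \eqref{e:C4goal} follows.
\end{proof}

\subsection{Interpolation and summation}
\begin{proof}[Proof of Theorem \ref{t:local}(2)]
We first show that
\begin{equation}\label{e:piece4}
\|T^{\delta,h}(\nu)\|_{\C^4}^4\lesssim R^{1+\eps}\alpha^{d-5}\|\nu\| .
\end{equation}
If $\delta\leq R^{-1/2}$, then \eqref{e:Cinfty} gives $\|T^{\delta,h}(\nu)\|_{\C^\infty}\lesssim R^{1/2}\alpha^{-1}$, and \eqref{e:piece4} follows from \eqref{e:piece2}.

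Suppose $\delta>R^{-1/2}$. By \eqref{e:FI} and Lemma \ref{l:block},
\[
\|T^{\delta,h}(\nu)\|_{\C^4}^4\lesssim\sum_{I\in\D_\alpha}\ \sum_{\tau\subset I}\ \sum_{\tilde\tau\sim\tau}\|T_{\tau,\tilde\tau}(F_I)\|_{\C^4}^4 .
\]
We have $|hA_I^Tz|\gtrsim h\alpha^2|z|\geq|z|/R$. So, with $L=2R^{1+\eps}$, the $L^1$ norm of $F_I$ outside $B(0,L)$ is $O(R^{-10d}\|\nu\|)$. By \eqref{e:trace} and \eqref{e:nu}, these tails contribute $O(\|\nu\|)$ to the sum.

Let $w_I=|F_I|^21_{B(0,L)}$. Lemma \ref{l:F} shows that $ch^{-1}w_I$ satisfies \eqref{e:nu} for a small constant $c$. Also, the sets $3\tau\times3\tau$ with $\tau\subset I$ lie in $3I\times3I$ and have bounded overlap. Using Proposition \ref{p:C4}, then \eqref{e:sector2}, and then Lemma \ref{l:F}, we bound the rest of the sum by a constant times
\begin{align*}
R^{1+2\eps}\delta^{-2}\sum_I\|T_{3I}(w_I)\|_{\C^2}^2&\lesssim R^{1+3\eps}\delta^{-2}\alpha^{d-3}h\sum_I\|F_I\|_2^2\\
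&\lesssim R^{1+3\eps}\delta^{-2}h^2\alpha^{d-3}\|\nu\| .
\end{align*}
Since $\delta=\alpha h$, this proves \eqref{e:piece4}.

H\"older's inequality applied to \eqref{e:piece2} and \eqref{e:piece4} gives
\[
\|T^{\delta,h}(\nu)\|_{\C^k}^k\lesssim R^{\frac k2-1+\eps}\alpha^{d-1-k}\|\nu\|\qquad(2\leq k\leq4).
\]
For $k\leq d-1$ we have $\alpha^{d-1-k}\leq1$, and the result follows from \eqref{e:dec} and \eqref{e:T0}.
\end{proof}

\section{Maximal estimates: Proof of Theorems \ref{t:plane}--\ref{t:sharp}}\label{s:max}

\subsection{Sufficiency}
Let $\beta\in[1,\infty]$, with $\beta\geq\frac43$ if $d\geq6$. For $\nu$ as in Theorem \ref{t:local}, we claim that
\begin{equation}\label{e:allk}
\|T(\nu)\|_{\C^{\beta'}}\lesssim R^{2s_d^*(\beta)+\eps}\big(R^{-d}\|\nu\|\big)^{1/\beta'}.
\end{equation}
This is \eqref{e:trace} when $\beta'=1$, and \eqref{e:Cinfty} when $\beta'=\infty$. It is Theorem \ref{t:local} when $\beta'$ is one of the exponents listed there. As a function of $1/\beta'$, $s_d^*$ is affine on $[0,\frac23]$ and $[\frac23,1]$ if $d=2$, and on $[0,\frac1{d-1}]$ and $[\frac12,1]$ if $d\geq3$. H\"older's inequality therefore gives the other cases.

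Now let $s>s_d^*(\beta)$. We prove \eqref{e:main} with $p=\beta$. By monotone convergence we may assume that the system is finite, and we normalise $\|\lambda\|_{\ell^\beta}=1$. Write $x=(\ul x,x_d)$ and $\xi(\sigma,\omega)=\sigma(\omega,\frac{1-|\omega|^2}2)$. For $\xi=N\xi(\sigma,\omega)$ we have
\[
x\cdot\xi+t|\xi|=z(x,t)\cdot\Phi(\sigma,\omega),\qquad z(x,t)=N\big(\tfrac{t+x_d}2,\ \ul x,\ \tfrac{t-x_d}2\big).
\]
Partition frequency space into a bounded set and, for each dyadic $N\geq1$, a collection of $O(1)$ sets, each contained in a rotation of $N\xi([1,2)\times[0,1)^{d-1})$. Let $P$ be the Fourier projection to one of these sets, and put
\[
M_P(x)=\sup_{0<t<1}\sum_j\lambda_j|UPf_j(x,t)|^2 .
\]
Minkowski's inequality gives $\sup_t\rho^{1/2}\leq\sum_PM_P^{1/2}$. For the bounded set, $M_P\lesssim1$ by Bessel's inequality. It thus suffices to show, for the other sets, that
\begin{equation}\label{e:MP}
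\|M_P\|_{L^\beta(\B)}\lesssim\Gamma\log(2N),\qquad\Gamma=N^{2s_d^*(\beta)-2s+\eps}.
\end{equation}

We may assume the rotation is the identity. A change of variables then gives $UPf(x,t)=N^{d/2}\E(Sf)(z(x,t))$, where $S$ is an operator from $H^s$ to $L^2$ with norm $O(N^{-s})$. Choose a measurable function $t(x)$ at which the supremum in $M_P(x)$ is attained up to a factor of $2$. For measurable $E\subset\B$, let $\nu$ be the push-forward of $N^d1_E\dd x$ under $x\mapsto z(x,t(x))$. Then $\nu$ is supported in $B(0,2N)$ and $\|\nu\|=N^d|E|$. Moreover $[\nu]\lesssim1$, because $Nx=(\ul z,z_0-z_d)$. As in the duality principle of \cite{FS}, orthonormality and \eqref{e:allk} give
\[
\int_EM_P\leq2\sum_j\lambda_j\langle f_j,S^*T(\nu)Sf_j\rangle_{H^s}\leq2\|S^*T(\nu)S\|_{\C^{\beta'}}\lesssim\Gamma|E|^{1/\beta'}.
\]
If $\beta\in\{1,\infty\}$, this implies \eqref{e:MP}. Otherwise it shows that
\[
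|\{x\in\B:M_P(x)>y\}|\lesssim(\Gamma/y)^\beta\qquad(y>0).
\]
Bessel's inequality also gives $M_P\lesssim N^d\Gamma$, and integrating in $y$ yields \eqref{e:MP}.

Theorem \ref{t:plane} follows by applying this estimate with $\max\{p,\beta\}$ in place of $\beta$, since $s_2^*=s_2$. We also obtain the implication from (1) to (2) in Theorem \ref{t:sharp}. To deduce (3), note that $s>\frac12$, so every finite partial sum of $\rho$ converges almost everywhere as $t\to0+$. By \eqref{e:main}, the maximal function of the remainder tends to $0$ in $L^1(\B)$. This gives (3) on $\B$, and hence on $\R^d$ by translation.

\subsection{Necessity}
Theorem \ref{t:nec} shows that (2) and (3) in Theorem \ref{t:sharp} fail when (1) fails, so it is all that remains to be proved. As in \cite{BHLNS}, we use wave packets with disjoint Fourier supports. The new example is (c) below. Its packets travel along the light rays contained in a timelike hyperplane, and each behaves in $x_1$ like the Schr\"odinger example of Dahlberg--Kenig \cite{DK}.

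\begin{proof}[Proof of Theorem \ref{t:nec}]
In this proof we write $\xi=(\xi_1,\xi')$ and $x=(x_1,x')$. Let $c>0$ be small and let $N$ be large and dyadic. We define three families $\mathcal F_N$ of disjoint sets $\Theta\subset\{|\xi|\sim N\}$, each with an associated number $v$. Below, $q$ runs over a grid of cubes of side $c$ in $\R^{d-1}$.
\begin{enumerate}
\item[(a)] $v=1$, and $\Theta$ is a grid cube of side $c$ in $\{N\leq|\xi|<2N\}$.
\item[(b)] $v=1$, and $\Theta=(-2N,-N]\times q$ with $q\subset\{|\xi'|\leq cN^{1/2}\}$.
\item[(c)] $v=\sqrt2$, and $\Theta=\{\xi:\xi'\in q,\ |\xi_1+|\xi'||\leq cN^{1/2}\}$ with $q\subset\{N\leq|\xi'|<2N\}$.
\end{enumerate}
We have $|\Theta|\sim N^{e_0}$ and $\#\mathcal F_N\sim N^{e_1}$, where $(e_0,e_1)$ equals $(0,d)$, $(1,\frac{d-1}2)$ and $(\frac12,d-1)$, respectively. The largest of the three values of $e_0+e_1/\beta'$ is $2s_d^*(\beta)$, and we fix a family attaining it. Sets belonging to different $N$ are disjoint.

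On each $\Theta$, both $\xi'$ and $\xi_1+v|\xi|$ vary by $O(c)$. This is clear in (a). In (b) it follows from $0\leq\xi_1+|\xi|\leq|\xi'|^2/(2N)$. In (c), the function $\xi_1\mapsto\xi_1+\sqrt2|\xi|$ has a critical point at $-|\xi'|$ with critical value $|\xi'|$, and its second derivative is $O(N^{-1})$. Hence it equals $|\xi'|+O(c^2)$ on $\Theta$.

For $a\in[-2,2]$, let $\widehat{f_{\Theta,a}}$ be the positive multiple of $e^{-ia\xi_1}1_\Theta$ for which $\|f_{\Theta,a}\|_{H^s}=1$. At time $t=v(x_1-a)$, the phase in the integral defining $Uf_{\Theta,a}(x,t)$ is
\[
(x_1-a)(\xi_1+v|\xi|)+x'\cdot\xi' .
\]
For $x\in\B$ this varies by $O(c)$ on $\Theta$, so $|Uf_{\Theta,a}(x,t)|^2\gtrsim N^{-2s}|\Theta|$ if $c$ is small enough. Therefore
\begin{equation}\label{e:onescale}
(\#\mathcal F_N)^{-1/\beta}\sum_{\Theta\in\mathcal F_N}|Uf_{\Theta,a}(x,v(x_1-a))|^2\gtrsim N^{e_0+e_1/\beta'-2s}\geq1\qquad(x\in\B).
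\end{equation}

Choose $\gamma\in(\frac1\beta,1)$, a dense sequence $(a_i)_{i\geq1}$ in $[-2,2]$, and disjoint sets $\mathcal N_i$ of large dyadic numbers with $\#\mathcal N_i=2^i$. The functions $f_{\Theta,a_i}$, with $i\geq1$, $N\in\mathcal N_i$ and $\Theta\in\mathcal F_N$, have disjoint Fourier supports and so are orthonormal in $H^s$. Give $f_{\Theta,a_i}$ the coefficient $2^{-\gamma i}(\#\mathcal F_N)^{-1/\beta}$. Then
\[
\|\lambda\|_{\ell^\beta}\leq\sum_i2^{(\frac1\beta-\gamma)i}<\infty,
\]
while \eqref{e:onescale} gives $\rho(x,v(x_1-a_i))\gtrsim2^{(1-\gamma)i}$ for all $x\in\B$ and all $i$. Letting $a_i$ increase to $x_1$ along a subsequence completes the proof.
\end{proof}

\section{Further remarks}\label{s:further}

\subsection{The case $p>\beta$}
Let $d\in\{4,5\}$ and $p>\beta$. Since $\ell^\beta\subset\ell^p$, our results give \eqref{e:main} for $s>s_d^*(p)$. If $p\geq2$ or $p\leq\frac{d-1}{d-2}$, then $s_d^*(p)=s_d(p)$, so this is sharp up to the endpoint by comparison with \eqref{e:single}. We have not determined the threshold when $p>\beta$ and $\frac{d-1}{d-2}<p<2$.

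\subsection{The case $d\geq6$}
For $1<\beta<\frac43$, we may apply H\"older's inequality between the $\C^4$ and $\C^\infty$ bounds for $T(\nu)$. The argument of Section \ref{s:max} then gives \eqref{e:main} for $p\leq\beta$ and
\[
s>\frac12+\frac{d-3}{2\beta'} .
\]
This improves on the condition $s>\frac12+\frac{d-2}{2\beta'}$ from \cite{KLS}, but it does not reach $s_d^*(\beta)$. We do not know the correct threshold in this range.

\end{document}
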